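\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Linear separators and the limits of interactive clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In interactive clustering a user inspects a proposed clustering and asks for one cluster to be split or for two to be merged. We show that this feedback is not enough to cluster linearly separable data efficiently. Assuming subexponential hardness of learning with errors, a polynomial-time algorithm needs $n^{1-o(1)}$ requests on $n$ points in dimension $d=n^{o(1)}$. This holds for two clusters with margin $1/\poly(d)$, and even if the goal is only to beat a random guess. With unlimited time, $O(d\log n)$ requests suffice. We also determine, unconditionally and up to a polynomial, how many requests a \emph{local} algorithm needs for an arbitrary family of target clusterings. For convex clusters in fixed dimension $d$ and initial error $\delta$, the answer is $\delta^{\Theta(d)}$ up to a factor of $\log n$.
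\end{abstract}

\section{Introduction}

A data set usually has many reasonable clusterings, and only its user knows which one is wanted. Balcan and Blum~\cite{BB08} proposed to find this target clustering by interaction. The algorithm displays a clustering, and the user either accepts it, asks to \emph{split} one cluster, or asks to \emph{merge} two. The user never says how a cluster should be split, which is what makes the feedback cheap. Awasthi, Balcan and Voevodski~\cite{ABV17} added a constraint that arises in deployed systems: the algorithm inherits a clustering and may only make \emph{local} edits to it. They showed that few requests suffice if the target satisfies a stability property, which makes it a pruning of the average-linkage tree.

The question behind this line of work is how far such feedback reaches. For which targets can an efficient algorithm, or a local one, finish after far fewer than $n$ requests, where $n$ is the number of points? Without these two restrictions there is a general answer. If each of the $k$ target clusters belongs to a known class $\mathcal F$, then $O(k\log|\mathcal F|)$ requests suffice~\cite{AZ10}. But the algorithm that achieves this enumerates all candidate targets, and it may rebuild the whole clustering at every step.

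The most basic test case is that of two clusters separated by a hyperplane in $\R^d$. It includes every clustering that assigns points to the nearer of two centers. Here the general algorithm uses $O(d\log n)$ requests and $n^{O(d)}$ time. At the other extreme, one can start from singletons and carry out fewer than $n$ merges. Linear separators are efficiently learnable from labeled examples, so one might expect a polynomial-time algorithm that uses $\poly(d,\log n)$ requests. To our knowledge, the existence of such an algorithm has been open since the model was introduced.

\medskip
\noindent\textbf{Our Results}\\
In Section~\ref{sec:hard} we show that no such algorithm exists, and that starting from singletons is essentially optimal. We assume that learning with errors (LWE) with a binary secret of length $\ell$ cannot be solved in time $2^{\ell^{3/4}}$. Then, for every $\eps>0$, no polynomial-time algorithm can cluster linearly separable data in dimension $d\le n^\eps$ with $n^{1-\eps}$ requests (Theorem~\ref{thm:hard}). It cannot even place a $1/2+\eps$ fraction of the points correctly. The algorithm need not be local, and every request it receives is correct.

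The hard instances have two balanced clusters and margin $1/\poly(d)$, so the Perceptron algorithm learns them with $\poly(d)$ mistakes. Efficient learnability therefore does not imply efficient interactive clustering. The hardness comes from the feature that makes the model attractive: if each split request names two points that belong apart, then $\poly(d)$ requests suffice in polynomial time (Claim~\ref{cl:witness}).

In Section~\ref{sec:local} we turn to local algorithms and make no computational assumption. To any family $\cH$ of clusterings with at most $k$ clusters we attach a combinatorial parameter $\rho$, its \emph{purity number}. We give a local algorithm that, from an initial clustering of error $\delta$, needs
\[
2\delta+O\big(\rho^2\log(2\rho)\log(2|\cH|)\big)
\]
requests. We also show that every local algorithm needs $(\rho-k)/2$ requests, and nearly $\log|\cH|$ requests (Theorem~\ref{thm:char}). This characterizes the families that can be clustered locally with few requests.

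We then apply these tools to geometric targets (Theorem~\ref{thm:convex}). For convex clusters in fixed dimension $d$, a polynomial-time local algorithm needs only $\delta^{O(d)}\log n$ requests, with no stability assumption and no dependence on $k$. An exponent linear in $d$ is necessary. For two linearly separated clusters the local request complexity is $2^{\Theta(d)}$, up to a factor polylogarithmic in $n$.

\medskip
\noindent\textbf{Related work}\\
Balcan and Blum~\cite{BB08} gave the first general algorithm, as well as efficient algorithms for intervals and disjunctions. They also showed that some classes become hard when proposals may contain only a few clusters. Our lower bound for local algorithms rests on the same phenomenon. The general bound was improved by Awasthi and Zadeh~\cite{AZ10} and extended to randomly incorrect feedback by Emamjomeh-Zadeh and Kempe~\cite{EK17}. These algorithms are not local.

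The closest work to our main theorem is that of Lelkes and Reyzin~\cite{LR15}. They gave algorithms for linear functionals over finite fields and for clusters that lie \emph{on} hyperplanes. They also proved cryptographic hardness of interactive clustering for threshold circuits, Boolean formulas and finite automata. Those three classes are already hard to learn from labeled examples~\cite{KV94}, whereas linear separators are not.

Learning halfspaces is known to be hard when the labels are noisy~\cite{Dan16,DKMR22,Tie23}. From these papers we take the device of representing a periodic function, within a bounded window, as the sign of a low-degree polynomial. Our way of converting and hiding LWE samples is a discrete relative of steps used for continuous LWE~\cite{BRST21,GVV22}. Those results do not apply directly, because our target must be exactly separable and all requests must be correct. The new ingredient is a way to certify split requests without knowing any point on one side of the separator.

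The purity number is a relative of the bound by monochromatic rectangles under product distributions in communication complexity~\cite{IW10}. Our upper bounds choose their partitions using the standard ideas of halving~\cite{Lit88} and iterative reweighting~\cite{Cla95}.

\section{Notation and Preliminaries}
\label{sec:notation}

A \emph{clustering} is a partition of a data set $X$ of $n$ points. A set is \emph{pure} for a clustering if it lies inside one of its clusters. When no clustering is mentioned, purity refers to the target. We model the user as an oracle.

\begin{definition}[Requests]
The request $split(C)$ is \emph{valid} if $C$ is not pure. The request $merge(C,C')$ is \emph{valid} if $C\cup C'$ is pure. Given a clustering other than the target, the oracle returns a valid request of its choice about the clusters of that clustering. Given the target, it accepts.
\end{definition}

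This is the model of~\cite{BB08}, and it is the $\eta$-merge model of~\cite{ABV17} with $\eta=1$. A valid request remains valid for smaller $\eta$ and in the unrestricted-merge model of~\cite{ABV17}. Hence all our lower bounds hold in those models too. Our upper bounds are for $\eta=1$.

\begin{definition}[Local algorithm~\cite{ABV17}]
\label{def:local}
A \emph{local} algorithm starts from a given initial clustering. After a request, it may reassign only the points of the clusters named in that request.
\end{definition}

A reassigned point may go to a new cluster or to an existing one. We discuss this freedom in Section~\ref{sec:inside}.

To measure the initial error, form the bipartite graph that joins an initial cluster to a target cluster when they intersect. The \emph{overclustering error} $\delta_o$ is the sum of $\deg-1$ over the initial clusters, and the \emph{underclustering error} $\delta_u$ is the same sum over the target clusters. We write $\delta=\delta_o+\delta_u$.

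\begin{claim}
\label{cl:delta}
At most $2\delta$ initial clusters are not target clusters, and at most $2\delta$ target clusters are not initial clusters.
\end{claim}
\begin{proof}
An initial cluster that is not a target cluster either has degree at least two, or is adjacent to a target cluster of degree at least two. There are at most $\delta_o$ of the first kind and at most $2\delta_u$ of the second. The other statement is symmetric.
\end{proof}

\begin{definition}[Linear instance]
A \emph{linear instance} consists of a set $X\subseteq\{\pm1\}^d$ and a hidden vector $w\in\Z^d$ with $\|w\|_1\le d$ and $\ip{w}{x}\ne0$ for all $x\in X$. The target clusters are the set $X_+$ of \emph{positive} points, for which $\ip wx>0$, and the set $X_-$ of \emph{negative} points.
\end{definition}

The normalized margin of a linear instance is at least $d^{-3/2}$, so the Perceptron algorithm makes at most $d^3$ mistakes on it~\cite{Nov62}. We say that $Y\subseteq X$ is \emph{$\eps$-correlated} with $Z\subseteq X$ if $\big|\,|Y\triangle Z|/n-1/2\,\big|\ge\eps$.

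Our main theorem uses the following form of the LWE assumption~\cite{Reg09}.

\begin{assumption}[Subexponential LWE with binary secret]
\label{as:lwe}
There are an efficiently computable modulus $M=M(\ell)$ with $\ell\le M\le\ell^{O(1)}$, and noise distributions $\chi=\chi(\ell)$ on the integers of absolute value at most $M/16$, with the following property. No randomized algorithm running in time $2^{\ell^{3/4}}$ distinguishes, with advantage bounded away from zero, between these two sources of independent samples $(a,b)\in\Z_M^\ell\times\Z_M$.

\smallskip
\noindent\emph{Planted:} a secret $s\in\{0,1\}^\ell$ is drawn uniformly, once. In each sample $a$ is uniform and $b=\ip as+e \bmod M$, where $e\sim\chi$.

\noindent\emph{Null:} each sample is uniform.
\end{assumption}

A typical choice is a modulus near $\ell^4$ and discrete Gaussian noise of width $\ell^2$, which exceeds $M/16$ with probability far below $2^{-\ell}$ and so may be truncated. The known reductions from LWE with uniform secrets to LWE with binary secrets lose only a logarithmic factor in the dimension~\cite{BLPRS13,Mic18}. The best known attacks take time $2^{O(\ell/\log\log\ell)}$~\cite{KF15}.

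\section{Hardness of clustering linear separators}
\label{sec:hard}

In this section the algorithm may propose any clustering at any time. It may also halt and output a set $Y\subseteq X$.

\begin{theorem}
\label{thm:hard}
Suppose Assumption~\ref{as:lwe} holds, and fix $\eps\in(0,1/2)$. No randomized polynomial-time algorithm has the following guarantee for all large $n$. On every linear instance with $n$ points, dimension $d\le n^{\eps}$ and $|X_+|,|X_-|\ge0.49n$, and against every oracle, with probability at least $\eps$ it receives at most $n^{1-\eps}$ requests and then either proposes the target or outputs a set that is $\eps$-correlated with $X_+$.
\end{theorem}

In particular, $\poly(d,\log n)$ requests do not suffice in polynomial time. This applies to local algorithms that start from the single cluster $X$, whose error is $\delta=1$.

To prove the theorem we must simulate an oracle without knowing the target. There is an obstacle here. A simulator that knew many points on each side of the separator could use linear programming to detect their separability, so it could not have obtained them from a hard problem. Our simulator instead holds labels in $\{0,1\}$ that look like fair coins. A point labeled $0$ is certainly negative, and this justifies merge requests. A point labeled $1$ is positive unless a hidden linear form is unusually large on it. The simulator cannot evaluate this form. It can, however, certify that the form is not large on \emph{all} the points of a given tuple, and this justifies split requests. The algorithm could defeat the certificate by grouping points that are aligned in the LWE coordinates. We prevent this by hiding those coordinates behind random signs.

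\subsection{The hard instance}

Throughout, $\ell$ is large and $o(1)$ refers to $\ell\to\infty$. We set
\[
G=\lceil\ell^{2/3}\rceil,\qquad W=\lceil\ell^{2/3}\ln\ell\rceil,\qquad L=2M^2\lceil\ln M\rceil,
\]
\[
n=2^{\lceil\ell^{0.7}\rceil},\qquad d=(2\ell L)^{4W},\qquad q=\lfloor n/8^G\rfloor .
\]
Since $\log d=O(\ell^{2/3}\log^2\ell)$, we have $d=n^{o(1)}$. Similarly $q=n^{1-o(1)}$. We write $|b|_M$ for the distance from $b$ to the nearest multiple of $M$.

The simulator draws a uniform sign matrix $R\in\{\pm1\}^{\ell\times L}$ and does not show it to the algorithm. For $u\in\{\pm1\}^{\ell\times L}$ define
\[
z_i(u)=\frac12\sum_{j=1}^LR_{ij}u_{ij}\qquad(1\le i\le\ell).
\]
These are integers because $L$ is even. For uniform $u$ they are independent, and their common distribution does not depend on $R$. Let $p(c)=\Pr[z_1(u)\equiv c \pmod M]$.

\begin{lemma}
\label{lem:uniform}
For every $c\in\Z_M$ we have $|Mp(c)-1|\le1/\ell$.
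\end{lemma}
\begin{proof}
The Fourier coefficient of $p$ at frequency $j$ is $\cos(\pi j/M)^L$. For $1\le j<M$ its absolute value is at most $\cos(\pi/M)^L\le\exp(-\pi^2L/(2M^2))\le M^{-9}$. Fourier inversion gives $|Mp(c)-1|\le M^{-8}$.
\end{proof}

Let $\phi(u)\in\{\pm1\}^d$ list the values of all multilinear monomials of degree at most $4W$ in the entries of $u$, padded with ones. There are at most $(\ell L+1)^{4W}\le d$ such monomials. Figure~\ref{fig:sample} turns LWE samples into labeled points, and we repeat it until we have $n$ of them. The algorithm is given the points $\phi(u)$, but not the labels. We identify $u$ with $\phi(u)$.

\begin{figure}[ht]
\caption{Sampling procedure}
\label{fig:sample}
\begin{center}
\fbox{\begin{minipage}{0.93\columnwidth}
{\bf Algorithm}: \textsc{Sampling Procedure}\smallskip\\
{\bf Input}: A sample $(a,b)$, the sign matrix $R$.
\begin{enumerate}
\item Continue with probability $\frac13\prod_{i=1}^\ell Mp(a_i)$. Otherwise discard the sample.
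\item Draw $u$ uniformly subject to $z(u)\equiv a\pmod M$.
\item If $|b|_M\le M/8$, output $u$ with label $0$. If $|b-\lfloor M/2\rfloor|_M\le M/8$, output $u$ with label $1$. Otherwise discard the sample.
\end{enumerate}
\end{minipage}}
\end{center}
\end{figure}

The probability in Step 1 is at most $(1+1/\ell)^\ell/3<1$. Step 2 takes expected time $\poly(\ell)$, by sampling each row of $u$ until it has the right residue. In the planted case we write $t(u)=\ip{s}{z(u)}$.

\begin{lemma}
\label{lem:sample}
Fix $R$, and in the planted case also $s$. Conditioned on passing Step 1, which has probability $1/3$, the matrix $u$ is uniform. In the planted case $b\equiv t(u)+e\pmod M$ with $e\sim\chi$ independent of $u$. In the null case $b$ is uniform and independent of $u$.

Consequently, in the null case the $n$ points are independent and uniform, their labels are independent fair coins, and the points, the labels and $R$ are mutually independent.
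\end{lemma}
\begin{proof}
Fix $u$ and let $a=z(u)\bmod M$. The probability that Step 2 is reached and produces $u$ is
\[
M^{-\ell}\cdot\frac13\prod_iMp(a_i)\cdot\frac{1}{2^{\ell L}\prod_ip(a_i)}=\frac13\,2^{-\ell L}.
\]
Steps 1 and 2 do not look at $b$, which gives the statements about $b$. The two ranges in Step 3 are disjoint and have the same size. So in the null case the labeled points have the stated distribution for every value of $R$.
\end{proof}

We now define the target in the planted case. Call $u$ positive if $t(u)$ belongs to
\[
T=\{t\in\Z:\ |t|<WM\ \text{ and }\ |t|_M>M/4\},
\]
and negative otherwise.

\begin{lemma}
\label{lem:planted}
In the planted case the following hold.
\begin{itemize}
\item[\textbf{a.}] There is a $w\in\Z^d$ with $\|w\|_1\le d$ such that $\ip{w}{\phi(u)}$ is positive for all positive $u$ and negative for all negative $u$.
\item[\textbf{b.}] A point labeled $0$ is negative. A point labeled $1$ is positive if $|t(u)|<WM$.
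\item[\textbf{c.}] With probability $1-o(1)$ the points are distinct, each target cluster has $(1/2+o(1))n$ points, and $X_+$ differs from the set of points labeled $1$ in $o(n)$ points.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{a.} The set $T$ is a union of $2W$ disjoint runs $\{\alpha,\dots,\beta\}$ of consecutive integers, one between each two consecutive multiples of $M$ in $[-WM,WM]$. Let
\[
P(t)=-\prod_{\text{runs}}(2t-2\alpha+1)(2t-2\beta-1).
\]
For an integer $t$, the term of a run is an odd integer, and it is negative exactly when $t$ lies in that run. So $P(t)>0$ on $T$ and $P(t)<0$ on $\Z\setminus T$. Now substitute $2t(u)=\sum_{i,j}s_iR_{ij}u_{ij}$. Each of the $4W$ factors becomes an affine form in $u$ with integer coefficients, whose absolute values sum to at most $\ell L+2WM+1\le2\ell L$. Expanding the product and using $u_{ij}^2=1$ gives the vector $w$.

\textbf{b.} Recall that $|e|\le M/16$. Label $0$ implies $|t(u)|_M\le3M/16$. Label $1$ implies $|t(u)|_M\ge\lfloor M/2\rfloor-3M/16>M/4$.

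\textbf{c.} We may assume $s\ne0$. Consider a sample that passes Step 1, and choose $i$ with $s_i=1$. Conditioning on $e$ and on the coordinates of $z(u)$ other than the $i$th, Lemma~\ref{lem:uniform} shows that $b$ is uniform up to a factor $1\pm1/\ell$. So each label is produced with probability $1/4+o(1)$. Next, $t(u)$ is a sum of at most $\ell L$ independent terms $\pm1/2$, so Hoeffding's inequality gives
\[
\Pr\big[|t(u)|\ge WM\big]\le2\exp\Big(-\frac{2W^2M^2}{\ell L}\Big)=2\exp\Big(-\frac{W^2}{\ell\lceil\ln M\rceil}\Big)=o(1).
\]
Conditioning on the sample being kept in Step 3 multiplies this by at most $3$. By part~b and Markov's inequality, the labels and the target disagree on $o(n)$ points with probability $1-o(1)$. The cluster sizes then follow from the law of large numbers. Finally, two of the points coincide with probability $O(n^22^{-\ell L})=o(1)$.
\end{proof}

\subsection{Certifying split requests}

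\begin{definition}[Spread tuple]
A tuple of points $u^1,\dots,u^G$ is \emph{spread} if
\[
\Big\|\sum_{g=1}^G\sigma_g\,z(u^g)\Big\|_1<GWM\qquad\text{for all }\sigma\in\{\pm1\}^G .
\]
\end{definition}

This can be checked in time $2^G\poly(\ell)$ by anyone who knows $R$. The secret $s$ is not needed.

\begin{lemma}
\label{lem:spread}
Let $u^1,\dots,u^G\in\{\pm1\}^{\ell\times L}$.
\begin{itemize}
\item[\textbf{a.}] If the tuple is spread, then for every $s\in\{0,1\}^\ell$ some $g$ satisfies $|\ip{s}{z(u^g)}|<WM$.
\item[\textbf{b.}] If the tuple is fixed and $|\ip{u^g}{u^h}|\le\ell L/G$ for all $g\ne h$, then it is spread with probability at least $1-e^{-\ell}$ over the choice of $R$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{a.} Let $\sigma_g$ be the sign of $\ip{s}{z(u^g)}$, chosen arbitrarily if this is zero. Since $\|s\|_\infty\le1$,
\[
\sum_g|\ip{s}{z(u^g)}|=\Big\langle s,\sum_g\sigma_gz(u^g)\Big\rangle\le\Big\|\sum_g\sigma_gz(u^g)\Big\|_1<GWM.
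\]

\textbf{b.} Fix $\sigma$ and let $v=\sum_g\sigma_gu^g$. Then $\sum_{i,j}v_{ij}^2\le G\ell L+G^2\cdot\ell L/G=2G\ell L$, and
\[
\Big\|\sum_g\sigma_gz(u^g)\Big\|_1=\max_{\tau\in\{\pm1\}^\ell}\ \frac12\sum_{i,j}\tau_iR_{ij}v_{ij}.
\]
For fixed $\tau$, Hoeffding's inequality bounds the probability that the expression under the maximum reaches $GWM$ by
\[
\exp\Big(-\frac{(2GWM)^2}{2\cdot2G\ell L}\Big)=\exp\Big(-\frac{GW^2}{2\ell\lceil\ln M\rceil}\Big)\le e^{-3\ell}.
\]
The last step uses $GW^2\ge\ell^2\ln^2\ell$ and $\ln M=O(\ln\ell)$. There are $2^{G+\ell}\le e^{2\ell}$ pairs $(\sigma,\tau)$, and a union bound finishes the proof.
\end{proof}

The simulated oracle is given in Figure~\ref{fig:oracle}. Points are ordered as they were sampled, and clusters are ordered by their first points. We say that a clustering \emph{has a candidate} if the condition at the start of Step 1 or of Step 2 holds.

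\begin{figure}[ht]
\caption{Simulated oracle}
\label{fig:oracle}
\begin{center}
\fbox{\begin{minipage}{0.93\columnwidth}
{\bf Algorithm}: \textsc{Simulated Oracle}\smallskip\\
{\bf Input}: A proposed clustering, the labels, the sign matrix $R$.
\begin{enumerate}
\item If there are two clusters in which every label is $0$, return a request to merge the first such pair.
\item If some cluster has a point labeled $0$ and at least $G$ points labeled $1$, take the first such cluster. If its first $G$ points labeled $1$ form a spread tuple, return a request to split it.
\item If no request has been returned, give up.
\end{enumerate}
\end{minipage}}
\end{center}
\end{figure}

\begin{lemma}
\label{lem:valid}
In the planted case, every request returned by the simulated oracle is valid.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:planted}b, both clusters in Step 1 consist of negative points, and the cluster in Step 2 contains a negative point. By Lemma~\ref{lem:spread}a, one of the $G$ tested points has $|t(u)|<WM$. Its label is $1$, so it is positive.
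\end{proof}

It remains to show that in the null case the oracle keeps going for a long time. We begin with a single clustering.

\begin{lemma}
\label{lem:candidate}
Fix a clustering of the $n$ points, and let the labels be independent fair coins. The probability that it has no candidate is at most $\exp\big(-4^{-G}n/(4G+4)\big)$.
\end{lemma}
\begin{proof}
Suppose first that clusters of more than $G$ points hold at least $n/2$ points. A cluster of size $c>G$ contains at least $c/(2G+2)$ disjoint blocks of $G+1$ points, so there are at least $n/(4G+4)$ blocks in all. With probability $2^{-G-1}\ge4^{-G}$ a block has its first $G$ points labeled $1$ and its last point labeled $0$, and then there is a candidate.

Otherwise there are at least $n/(2G)$ clusters of at most $G$ points. They form at least $\lfloor n/(4G)\rfloor\ge n/(4G+4)$ disjoint pairs. With probability at least $4^{-G}$ all labels in a pair are $0$, and then there is a candidate. In both cases the events are independent.
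\end{proof}

\begin{lemma}
\label{lem:null}
In the null case, run any time-bounded algorithm against the simulated oracle, and consider all its moves made after at most $q$ requests. With probability $1-o(1)$, the oracle does not give up on any of these proposals, and the algorithm does not output a set that is $(\eps/2)$-correlated with the set of points labeled $1$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, two independent uniform points have $|\ip{u}{u'}|>\ell L/G$ with probability at most $2\exp(-\ell L/(2G^2))\le2e^{-\ell}$. So with probability $1-o(1)$ no pair of the $n$ points does. Fix such points, and fix the coins of the algorithm. By Lemma~\ref{lem:sample}, the labels and $R$ are still uniform and independent.

Describe a request by the first points of the clusters it names. There are at most $n^2$ descriptions, and so at most $(n^2+1)^q\le\exp(3\cdot 8^{-G}n\ln n)$ sequences of at most $q$ requests. Each sequence determines the next move of the algorithm, if there is one, without reference to the labels.

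By Lemma~\ref{lem:candidate}, the probability that one of these sequences leads to a proposal with no candidate is at most
\[
\exp\Big(\frac{3n\ln n}{8^G}-\frac{n}{4^G(4G+4)}\Big)=o(1),
\]
because $2^G$ grows faster than $G\ln n$. A fixed set is $(\eps/2)$-correlated with the labels with probability at most $2e^{-\eps^2n/2}$. There are $e^{o(n)}$ sequences, so with probability $1-o(1)$ none leads to such an output.

Now fix the labels as well, so that neither event occurs. Consider the run in which the oracle skips the test in Step 2 and requests the split regardless. This run does not depend on $R$. It selects at most $q+1\le n$ tuples, and by Lemma~\ref{lem:spread}b they are all spread with probability at least $1-ne^{-\ell}=1-o(1)$. When they are, the real run coincides with this one, and the oracle never gives up.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose an algorithm $\mathcal A$ has the stated guarantee. For large $\ell$ we have $d\le n^\eps$ and $q\ge n^{1-\eps}$. We build a distinguisher for LWE. It draws $R$, generates $n$ labeled points, and runs $\mathcal A$ against the simulated oracle. It ends the run if $\mathcal A$ exceeds its time bound or the oracle returns a $(q+1)$st request. It answers ``planted'' if, before that, the oracle gives up or $\mathcal A$ outputs a set that is $(\eps/2)$-correlated with the set of points labeled $1$. Otherwise it answers ``null''.

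Generating the labeled points takes expected time $n\,\poly(\ell)$. Cutting this stage off after $n^2$ steps changes all probabilities by $o(1)$. The whole distinguisher then runs in time $\poly(n)=2^{O(\ell^{0.7})}$, which is less than $2^{\ell^{3/4}}$.

In the null case it answers ``planted'' with probability $o(1)$, by Lemma~\ref{lem:null}.

In the planted case, Lemma~\ref{lem:planted} shows that with probability $1-o(1)$ we obtain a linear instance with $|X_+|,|X_-|\ge0.49n$, in which $X_+$ and the labels disagree on $o(n)$ points. Fix such an instance, with its labels and $R$. Extend the simulated oracle so that, instead of giving up, it returns the first valid request, or accepts if there is none. By Lemma~\ref{lem:valid} this is a legitimate oracle, so $\mathcal A$ meets its guarantee against it with probability at least $\eps$.

Consider a run in which it does. If the simulated oracle gives up during this run, the distinguisher answers ``planted''. This must happen if $\mathcal A$ proposes the target, because then no request is valid. Otherwise the simulation follows the run to its end, and $\mathcal A$ outputs a set that is $\eps$-correlated with $X_+$. That set is $(\eps/2)$-correlated with the labels, and the answer is again ``planted''. The advantage of the distinguisher is thus at least $\eps-o(1)$, contradicting Assumption~\ref{as:lwe}.
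\end{proof}

\subsection{Split requests with a witness}

A slightly more informative user removes the difficulty altogether.

\begin{claim}
\label{cl:witness}
Suppose each request $split(C)$ comes with two points of $C$ from different target clusters. Then a polynomial-time algorithm clusters every linear instance with at most $d^6$ requests.
\end{claim}
\begin{proof}
Run the Perceptron algorithm on pairs of points, to predict whether they belong together. The pair $\{x,x'\}$ is represented by the matrix $(xx'^\top+x'x^\top)/2$, of Frobenius norm at most $d$. The matrix $ww^\top$ has Frobenius norm at most $d^2$. Its inner product with the pair is the nonzero integer $\ip wx\ip w{x'}$, which is positive exactly when the points belong together. So at most $d^6$ mistakes are made~\cite{Nov62}.

To form a proposal, start from singletons, and keep uniting two clusters as long as all pairs between them are predicted to belong together. The witness of a split request is then a mistake. For a merge request, some pair between the two clusters is predicted to belong apart, and that pair is a mistake.
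\end{proof}

\section{The request complexity of local algorithms}
\label{sec:local}

Let $\cH$ be a known family of clusterings of $X$ that contains the target. Let $k\ge2$ bound the number of clusters in its members. We write $Q(\cH)$ for the least $q$ such that some randomized local algorithm, started from the single cluster $X$, reaches the target within $q$ requests with probability at least $2/3$, for every target in $\cH$ and every oracle.

\begin{definition}[Purity number]
The \emph{purity number} $\rho=\rho(\cH)$ is the least positive integer with the following property. For every nonempty finite multiset $V$ of members of $\cH$, there is a partition of $X$ into at most $\rho$ parts, each of which is pure for at least $|V|/\rho$ members of $V$.
\end{definition}

Different parts may be pure for different members of $V$. Singletons show that $\rho\le n$, and taking $|V|=1$ shows that no member of $\cH$ has more than $\rho$ clusters.

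\begin{theorem}
\label{thm:char}
For every family $\cH$ the following hold.
\begin{itemize}
\item[\textbf{a.}] There is a deterministic local algorithm that, from any initial clustering of error $\delta$, reaches the target after at most $2\delta+O(\rho^2\log(2\rho)\log(2|\cH|))$ requests.
\item[\textbf{b.}] With $Q=Q(\cH)$, we have $\rho\le k+2Q$ and $|\cH|\le\frac32\big((k+2Q)^2+1\big)^{Q}$.
\end{itemize}
Hence, if $k$ is the largest number of clusters in a member of $\cH$, then $Q(\cH)+k$ and $\rho(\cH)+\log|\cH|$ are each bounded by a fixed polynomial in the other.
\end{theorem}

The algorithm works in \emph{epochs}. In each epoch it holds a \emph{plan}, which is a partition $B_1,\dots,B_m$ of $X$ that it would like to propose. Being local, it can move points into the plan only when their cluster is named. Moreover, the pieces that it moves may be merged by the user and then become impure as more points arrive. The procedure in Figure~\ref{fig:edit} handles both problems.

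Each cluster is \emph{active} or \emph{inactive}, and all are inactive at the start of an epoch. An active cluster $C$ has a nonempty index set $I(C)\subseteq\{1,\dots,m\}$, and these sets are disjoint.

\begin{figure}[ht]
\caption{Local edit procedure}
\label{fig:edit}
\begin{center}
\fbox{\begin{minipage}{0.93\columnwidth}
{\bf Algorithm}: \textsc{Edit Procedure}\smallskip\\
{\bf Input}: A request, the plan $B_1,\dots,B_m$. Exactly one of the following cases applies.
\begin{enumerate}
\item \emph{The request names an inactive cluster.} Choose one such cluster $C$ and delete it. Add each nonempty set $C\cap B_i$ to the active cluster whose index set contains $i$. If there is none, make $C\cap B_i$ a new active cluster with index set $\{i\}$.
\item \emph{The request is to merge two active clusters.} Unite them, and unite their index sets.
\item \emph{The request is to split an active cluster $C$ with $|I(C)|\ge2$.} Divide $I(C)$ into two halves whose sizes differ by at most one. Replace $C$ by the two corresponding active clusters.
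\item \emph{The request is to split an active cluster $C$ with $I(C)=\{i\}$.} Report $B_i$, mark all clusters inactive, and end the epoch.
\end{enumerate}
\end{minipage}}
\end{center}
\end{figure}

\begin{lemma}
\label{lem:edit}
The procedure in Figure~\ref{fig:edit} is local. If the plans of the epochs started so far have $m_1,m_2,\dots$ parts, then the number of requests so far is at most
\[
2\delta+\sum_j\big(2m_j\lceil\log_2m_j\rceil+2m_j+1\big).
\]
Every reported part meets two target clusters, neither of which is an initial cluster.
\end{lemma}
\begin{proof}
Only points of named clusters are moved, so the procedure is local. An initial cluster that is also a target cluster cannot be named in a valid request, so it stays inactive and unchanged. In Case 4 the cluster $C\subseteq B_i$ is impure and contains no point of such a cluster. This proves the last statement.

Each use of Case 1 deletes an inactive cluster. By Claim~\ref{cl:delta}, at most $2\delta$ of the deleted clusters are initial clusters that were never active. Every other one was active at the end of an epoch, and epoch $j$ leaves at most $m_j$ of these. Case 4 occurs at most once per epoch.

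It remains to count Cases 2 and 3 in an epoch whose plan has $m$ parts. Let $D_i$ be the set of points of $B_i$ that lie in active clusters. These sets only grow, and each active cluster $C$ is the union of the nonempty sets $D_i$ with $i\in I(C)$. We claim that some target cluster meets all of these sets. This is true when $C$ is created with one index. It is preserved when points are added and when an index set is halved. It holds after Case 2 because the merged cluster is pure.

It follows that if an active cluster $C$ is impure, then $D_i$ is impure for some $i\in I(C)$. Charge each use of Case 3 to such an index. Once $D_i$ is impure, the cluster containing it cannot be named in a valid merge request. From then on its index set changes only by halving, so $i$ is charged at most $\lceil\log_2m\rceil$ times. Case 3 therefore occurs at most $m\lceil\log_2m\rceil$ times.

Finally, Case 1 creates at most $m$ active clusters during the epoch, each use of Case 3 adds one, and each use of Case 2 removes one. So Case 2 occurs at most $m+m\lceil\log_2m\rceil$ times.
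\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\textbf{a.} Maintain a set $V\subseteq\cH$, initially all of $\cH$. In each epoch use as the plan the partition that the definition of $\rho$ provides for $V$. When a part is reported, delete from $V$ the clusterings for which it is pure. The target is never deleted, and $|V|$ shrinks by a factor of at least $1-1/\rho$. So at most $\rho\ln|\cH|$ epochs are completed, and Lemma~\ref{lem:edit} bounds the number of requests. The oracle stops issuing requests only at the target.

\textbf{b.} A local edit reduces the number of clusters by at most two. So from a clustering with $c$ clusters, at least $(c-k)/2$ further requests are needed.

For the first inequality we may assume $\rho>k$. Let $r=\rho-1$. There is a multiset $V$ such that every partition into at most $r$ parts has a part that is pure for fewer than $|V|/r$ members of $V$. Draw the target uniformly from $V$. Let the oracle ask to split such a part, until it has done so $\lfloor r/2\rfloor$ times or the clustering has more than $r$ clusters. If a prescribed request is invalid, or the prescription has ended, the oracle continues in any valid way.

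For fixed coins of the algorithm, the prescribed requests do not depend on the target. Each is invalid with probability less than $1/r$, so all are valid with probability at least $1/2$. In that event the algorithm needs at least $\min\{\lfloor r/2\rfloor,(\rho-k)/2\}\ge(\rho-k)/2$ requests. Hence $Q\ge(\rho-k)/2$.

For the second inequality, fix a deterministic oracle for each target. For some choice of its coins, the algorithm succeeds within $Q$ requests on at least $\frac23|\cH|$ targets. In these runs no clustering has more than $k+2Q$ clusters, so at most $(k+2Q)^2$ requests are possible at each step. The sequence of requests determines the final clustering, and there are at most $((k+2Q)^2+1)^Q$ sequences.
\end{proof}

\subsection{Convex clusters}

We call a clustering of $X\subset\R^d$ \emph{convex} if its clusters have pairwise disjoint convex hulls. This includes every \emph{Voronoi} clustering, in which each point is assigned to a unique nearest center.

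\begin{theorem}
\label{thm:convex}
Local algorithms satisfy the following bounds.
\begin{itemize}
\item[\textbf{a.}] Fix $d$. There is a deterministic polynomial-time local algorithm that reaches any convex target on $X\subset\mathbb Q^d$, from any initial clustering of error $\delta\ge1$, after $O(\delta^{2d+2}\log(2\delta)\log n)$ requests. It needs to know neither $\delta$ nor $k$.
\item[\textbf{b.}] For all $d,t\ge2$ and $k=dt^2$, there is a family $\cH$ of Voronoi clusterings in $\R^d$, each with at most $k$ clusters, such that $Q(\cH)\ge\frac12\big((k/d)^{d/4}-k\big)$.
\item[\textbf{c.}] Let $\cH$ be the family of partitions of $X\subset\R^d$ by a hyperplane. Then $2\delta+2^{O(d)}\log^4n$ requests suffice for a local algorithm. If $d$ is odd and $X=\{\pm1\}^d$, then $Q(\cH)\ge e^{d/8}/4-1$.
\end{itemize}
\end{theorem}

In part b the initial error is less than $k$, so an exponent linear in $d$ is necessary in part a. The proof uses two known results.

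The \emph{cutting lemma}~\cite{Cha93} applies to fixed $d$, a finite weighted set $\Gamma$ of hyperplanes, and $r\ge1$. It states that $\R^d$ can be divided into $O(r^d)$ possibly unbounded simplices, so that the hyperplanes meeting the interior of any one simplex carry at most a $1/r$ fraction of the weight. The division can be computed in time polynomial in $r$ and the input size. (To reduce to the unweighted case, replace a hyperplane with a fraction $p$ of the weight by $\lceil p|\Gamma|\rceil$ copies.)

The second result is due to Alon et al.~\cite{APPRS05}. An $a\times b$ matrix whose entries are the signs of nonzero inner products of vectors in $\R^D$ has a constant submatrix with at least $a/2^{D+1}$ rows and $b/2^{D+1}$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\textbf{a.} Let $\Gamma$ contain one hyperplane missing $X$ for each bipartition of $X$ that such hyperplanes induce. Then $|\Gamma|=O(n^d)$, and $\Gamma$ can be listed in polynomial time. Say that a hyperplane \emph{cuts} a set if the set has points on both sides of it.

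The algorithm tries the guesses $\Delta=1,2,4,\dots$ in turn. For each guess it resets all weights in $\Gamma$ to one and runs $\lfloor11\Delta^2\ln|\Gamma|\rfloor+1$ epochs. The plan of an epoch comes from the cutting lemma with $r=4\Delta^2$, by assigning each point to a closed simplex that contains it. The plan has $O(\Delta^{2d})$ parts, and each part is cut by at most a $1/r$ fraction of the weight. When a part is reported, we double the weights of the hyperplanes that cut it.

By Claim~\ref{cl:delta}, at most $2\delta$ target clusters are not initial clusters. For each pair of them fix a separating hyperplane in $\Gamma$, which gives at most $2\delta^2$ hyperplanes. By Lemma~\ref{lem:edit}, one of these is doubled at the end of every epoch. Suppose $\Delta\ge\delta$ and $N$ epochs are completed with this guess. Comparing the heaviest of the fixed hyperplanes with the total weight gives
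\[
2^{N/(2\Delta^2)}\le|\Gamma|\Big(1+\frac1{4\Delta^2}\Big)^N,
\]
and so $N\le11\Delta^2\ln|\Gamma|$. The algorithm therefore finishes with a guess $\Delta<2\delta$. Summing the bound of Lemma~\ref{lem:edit} over the guesses proves the claim.

\textbf{b.} Let $X=\{1,\dots,t\}^d$. For $w\in X$, let $h_w$ group the points by the value of $\ip wx$. This clustering has at most $k$ clusters. It is a Voronoi clustering, with a center $jw/\|w\|_2^2$ for each value $j$ that occurs. Let $V$ be the multiset of all $h_w$.

An affine subspace of dimension $j$ contains at most $t^j$ points of $X$. Consider a partition into at most $r<t^{d/2}$ parts. Its largest part $B$ has more than $t^{d/2}$ points, so its affine hull has dimension $j>d/2$. If $B$ is pure for $h_w$, then $w$ is orthogonal to all differences of points of $B$. This holds for at most $t^{d-j}$ vectors $w\in X$, which is a fraction $t^{-j}<1/r$ of them. Hence $\rho\ge t^{d/2}=(k/d)^{d/4}$, and Theorem~\ref{thm:char}b applies.

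\textbf{c.} Let $V$ be a multiset of members of $\cH$, and let $U\subseteq X$ be nonempty. Apply the result of Alon et al.\ with $D=d+1$. It gives a subset of at least $|U|/2^{d+2}$ points that is pure for at least $|V|/2^{d+2}$ members of $V$. Removing such subsets repeatedly shows that $\rho\le2^{d+2}(1+\ln n)$. Since $\log|\cH|=O(d\log n)$, the upper bound follows from Theorem~\ref{thm:char}a.

For the lower bound, let $V$ consist of the partitions by the sign of $\ip wx$, for $w\in\{\pm1\}^d$. Consider a partition into at most $r<e^{d/8}/2$ parts. Its largest part $B$ has density at least $e^{-d/8}$. Let $f(w)$ be the Hamming distance from $w$ to $B$. For uniform $w$, the bounded differences inequality bounds the probability of a deviation of $\lambda$ from $\E f$, in a given direction, by $e^{-2\lambda^2/d}$. Since $\Pr[f=0]\ge e^{-d/8}$, we get $\E f\le d/4$. In turn, $\Pr[f\ge d/2]\le e^{-d/8}$.

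If $B$ lies on one side of the hyperplane of $w$, then $f(w)>d/2$ or $f(-w)>d/2$. So $B$ is pure with probability at most $2e^{-d/8}<1/r$. Hence $\rho\ge e^{d/8}/2$, and Theorem~\ref{thm:char}b applies with $k=2$.
\end{proof}

\subsection{Edits that stay inside the request}
\label{sec:inside}

The procedure in Figure~\ref{fig:edit} adds points to clusters that it created earlier, as Definition~\ref{def:local} permits. One could ask for more, and require every edit to repartition the named points among themselves. All our lower bounds still apply to such algorithms. Theorem~\ref{thm:char}a, however, cannot be obtained in this way.

\begin{claim}
For each $k\ge2$ there is a family $\cH$ of $k$ clusterings, with $k$ clusters each and $\rho(\cH)\le k$, on which every deterministic algorithm that only repartitions the named points needs $2^{\Omega(k)}$ requests when started from a single cluster.
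\end{claim}
\begin{proof}
Let $X=\{1,\dots,k\}^k$, and let $h_i$ group the points by their $i$th coordinate. The most frequent member of a multiset $V$ is a partition showing that $\rho\le k$.

For $x\in X$, let $J(x)$ be the set of coordinates that are constant on the current cluster of $x$. That cluster has at most $k^{k-|J(x)|}$ points, so the number of clusters is at least $\E_xk^{|J(x)|}$ for uniform $x$. The oracle keeps a set $A$ of coordinates, initially all of them. Let $\Phi=\E_xk^{|J(x)\setminus A|}$, which is initially $1$.

If some cluster has no constant coordinate in $A$, the oracle asks to split it. This is valid for every $h_i$ with $i\in A$. The edit only refines the clustering, so $\Phi$ does not decrease. Otherwise every $J(x)$ meets $A$. By averaging, removing a suitable coordinate from $A$ then multiplies $\Phi$ by at least $1+(k-1)/|A|$, and the oracle removes it. Unless the splits go on forever, we reach $A=\{i\}$, and all requests so far are valid for $h_i$. At that time
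\[
\Phi\ge\prod_{a=2}^k\frac{a+k-1}{a}=\frac1k\binom{2k-1}{k},
\]
and at least $(\Phi-k)/2$ further requests are needed.
\end{proof}

\section{Discussion}

Split and merge requests carry enough information to identify any target from a small family. We have shown that neither efficient algorithms nor local algorithms can always extract that information, and that both already fail for two linearly separated clusters. Positive results in high dimension must therefore use more structure than separability, as the stability property of~\cite{ABV17} does, or richer feedback, as in Claim~\ref{cl:witness}.

Several questions remain. Theorem~\ref{thm:hard} is conditional on a subexponential assumption, and its instances have dimension superpolylogarithmic in $n$. We do not know whether polynomial hardness of LWE suffices, or what efficient algorithms can do when $d$ is polylogarithmic in $n$ or the margin is constant. The bounds in Theorem~\ref{thm:char} differ by a roughly quadratic factor in $\rho$. Finally, we have no characterization for $\eta<1$, or for the more restricted edits of Section~\ref{sec:inside}.

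\end{document}
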